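\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}_p}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Db}{\operatorname{D}^{\mathrm{b}}}
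\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\cCAlg}{\operatorname{cCAlg}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}

\title{Tannaka duality for \(\infty\)-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of a Postnikov complete \(\infty\)-topos is remembered by its symmetric monoidal \(\infty\)-category of sheaves of spectra: exactly its reflection into nilpotent \(\infty\)-toposes. The same holds for sheaves valued in \(\D(\ZZ)\).

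Over \(\Fb\) we obtain a full Tannaka duality, which identifies t-exact tensor functors with geometric morphisms to a \(p\)-nilpotent reflection.
\end{abstract}

\maketitle

\section{Introduction}

To an \(\infty\)-topos \(\cX\) one attaches the symmetric monoidal stable \(\infty\)-categories \(\Shv(\cX;\Sp)\) and \(\D(\cX;R)=\Shv(\cX;\D(R))\), where \(R\) is a commutative ring. How much of \(\cX\) survives this passage? Aoki~\cite{Aoki24} showed that over a field \(k\), the smashing spectrum of \(\D(\cX;k)\) is the locale of subterminal objects of \(\cX\). Using~\cite{Aoki23}, he deduced a Tannaka duality for locales. His theorem also shows that these smashing localizations see nothing of \(\cX\) beyond its locale.

The opposite extreme, where all the information is homotopical, is the subject of Mandell's theorems. A nilpotent space of finite type is determined by its integral cochain algebra~\cite{Mandell06}, and its \(p\)-completion is recovered fully faithfully from cochains over \(\Fb\)~\cite{Mandell01}. Bachmann and Burklund~\cite{BB} removed the finite type hypothesis from the latter result by using coalgebras. Rivera, Wierstra and Zeinalian~\cite{RWZ} incorporated fundamental groups, one prime at a time, by using simplicial coalgebras.

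Here we answer the question for all Postnikov complete \(\infty\)-toposes. Some information is certainly lost:

\begin{example}\label{acyclic}
Let \(\cC\) have two objects \(0\) and \(1\), with only identity endomorphisms, no map \(1\to0\), and a noncontractible acyclic space of maps \(0\to1\). Then \(\Fun(\cC,\cS)\) and \(\Fun(\Delta^1,\cS)\) are inequivalent, but they have the same sheaves of spectra.
\end{example}

Call \(\cX\) \emph{nilpotent} if every truncated object is covered by nilpotent objects, in the sense of Definition~\ref{def:nil}. We will construct a universal geometric morphism \(\cX\to\cX^{\nil}\) to a nilpotent \(\infty\)-topos. In Example~\ref{acyclic} it contracts the acyclic space. Our main theorem says that this reflection is precisely what survives:

\begin{Theorem}\label{main}
For Postnikov complete \(\infty\)-toposes \(\cX\) and \(\cY\), the following are equivalent:
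\begin{enumerate}
\item \(\cX^{\nil}\) and \(\cY^{\nil}\) are equivalent.
\item \(\Shv(\cX;\Sp)\) and \(\Shv(\cY;\Sp)\) are equivalent as symmetric monoidal \(\infty\)-categories.
\item \(\D(\cX;\ZZ)\) and \(\D(\cY;\ZZ)\) are equivalent as \(\ZZ\)-linear symmetric monoidal \(\infty\)-categories.
\end{enumerate}
\end{Theorem}

No t-structure is part of the data, and we assume neither finiteness nor the existence of points.

\begin{remark}
Many \(\infty\)-toposes are nilpotent, and so are determined by their sheaves of spectra; see Example~\ref{examples}. The class contains the Postnikov completion of every ordinary topos and is closed under slicing over arbitrary objects. It also contains \(\Fun(\cC,\cS)\) whenever the components of the mapping spaces of \(\cC\) are simple. For instance, a small idempotent complete additive or stable \(\infty\)-category \(\cC\) is determined, among such, by \(\Fun(\cC,\Sp)\) with its pointwise smash product.
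\end{remark}

At a single prime we can also describe all morphisms. There is a similar reflection \(\cX\to\cX^{(p)}\) into \emph{\(p\)-nilpotent} \(\infty\)-toposes, which does not change ordinary toposes. A \emph{tensor functor} over \(R\) means a colimit-preserving \(R\)-linear symmetric monoidal functor.

\begin{Theorem}\label{padic}
Let \(\cX\) and \(\cY\) be Postnikov complete \(\infty\)-toposes. The \(\infty\)-category of geometric morphisms \(\cY\to\cX^{(p)}\) is equivalent to that of t-exact tensor functors
\[
\D(\cX;\Fb)\to\D(\cY;\Fb).
\]
There is a tensor equivalence between these two categories if and only if \(\cX^{(p)}\simeq\cY^{(p)}\).
\end{Theorem}

\begin{remark}
For locales, Aoki needs no t-exactness and allows any field. For toposes t-exactness cannot be dropped. The points of the object classifier \(\cX=\Fun(\Fin,\cS)\) are sets, whereas tensor functors \(\D(\cX;k)\to\D(k)\) correspond to arbitrary \(\mathrm{E}_\infty\)-coalgebras over \(k\).
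\end{remark}

Given a tensor functor \(F\), the natural candidate for the inverse image of \(U\in\cX\) is the object of grouplike elements of the coalgebra \(F(R[U])\). This proves Theorem~\ref{padic}. Over \(\ZZ\) it gives the wrong answer. Already for spaces, Mandell found that the free loop space of the profinite completion appears~\cite[Theorem~B]{Mandell06}, and he removed it with a retraction built from the arithmetic square.

We need a correction that is coherent in all objects of \(\cX\) at once, so we modify \(F\) itself. At each prime, Theorem~\ref{padic} produces an automorphism measuring the failure of \(F\) to commute with Frobenius. It is unipotent, and we twist it away using a Witt vector \(t\) with \(\sigma t=t+1\). The corrected functor is geometric. Thus Theorem~\ref{main} does not assert that a given tensor equivalence is itself geometric.

Several ideas come from elsewhere. We use Boolean covers as in~\cite{Aoki24}, polynomial functors for uniform estimates as in~\cite{BB}, and Eilenberg--Moore convergence in the style of Dwyer~\cite{Dwyer}. Recovering sets from coalgebras is classical; cf.~\cite{Goerss}. The role of Frobenius in integral homotopy theory was made explicit by Yuan~\cite{Yuan}.

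Our methods only see truncated objects, and so leave the following open:

\begin{question}
What does \(\Shv(\cX;\Sp)\) remember of \(\cX\) when \(\cX\) is not Postnikov complete?
\end{question}

Section~\ref{s:nil} constructs the reflections. Section~\ref{s:grp} computes grouplike elements. Section~\ref{s:rec} proves Theorem~\ref{padic} and then Theorem~\ref{main}.

\subsection*{Conventions}

Unless stated otherwise, \(\cX\) and \(\cY\) are Postnikov complete~\cite[Section~A.7.2]{SAG}, and \(\cS\) is the \(\infty\)-topos of spaces. The letter \(S\) denotes an object of the ordinary topos \(\cX_{\leq0}\). Abelian sheaves are \(0\)-truncated. A \emph{cover} is a jointly effective epimorphic family.

We index homologically, and \(\Db(\cX)\) is the bounded part of \(\D(\cX;\ZZ)\). Tensor products and the quotients \(M/n\) are derived, and \(M^\wedge=\prod_p\lim_jM/p^j\). Coalgebras are connective \(\mathrm{E}_\infty\)-coalgebras. We enlarge the universe when indexing over a large category.

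A \emph{Boolean cover} of \(\cX\) is a geometric morphism to \(\cX\) from sheaves on a Boolean locale whose inverse image is conservative. One exists by~\cite[Corollary~A.4.3.2]{SAG}.

\section{Nilpotent \texorpdfstring{\(\infty\)}{infinity}-toposes}\label{s:nil}

We introduce nilpotent objects in Section~\ref{ss:obj} and the reflections in Section~\ref{ss:refl}. Section~\ref{ss:crit} gives a criterion for a functor to define a geometric morphism. Throughout, \(\ell\) is a prime or \(0\). An \emph{\(\ell\)-sheaf} is an abelian sheaf killed by \(\ell\), so for \(\ell=0\) there is no condition.

\subsection{Nilpotent objects}\label{ss:obj}

The homotopy sheaves \(\pi_iU\) of \(U\in\cX\), for \(i\geq1\), are sheaves of groups on \(U\). The group \(\pi_1U\) acts on each \(0\)-truncated object over \(U\), and such an object descends to \(\tau_{\leq0}U\) exactly when the action is trivial. For an abelian sheaf \(M\) on \(S\), we regard the Eilenberg--MacLane object \(K_S(M,n)\in\cX_{/S}\) as an object of \(\cX\). We omit \(S\) when it is terminal.

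\begin{definition}\label{def:nil}
An object \(U\) is \emph{\(\ell\)-nilpotent} if it is truncated and each \(\pi_iU\) has a finite series of \(\pi_1U\)-stable subgroups whose quotients are \(\ell\)-sheaves with trivial action. These objects form a full subcategory \(\cN_\ell(\cX)\).

The \(\infty\)-topos \(\cX\) is \emph{\(\ell\)-nilpotent} if every truncated object is covered by objects of \(\cN_\ell(\cX)\). We say \emph{nilpotent} for \(0\)-nilpotent.
\end{definition}

A \emph{principal map} is a base change of a zero section \(S\to K_S(M,n)\), where \(M\) is an \(\ell\)-sheaf and \(n\geq2\). The following is familiar for spaces~\cite[Chapter~II]{BK}.

\begin{lemma}\label{towers}
The category \(\cN_\ell(\cX)\) is closed under finite limits and truncations. Inverse image functors preserve \(\ell\)-nilpotence, and those that are conservative on truncated objects reflect it among truncated objects. Any map in \(\cN_\ell(\cX)\) with connected fibers, such as \(U\to\tau_{\leq0}U\), is a finite composite of principal maps in \(\cN_\ell(\cX)\).
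\end{lemma}

\begin{proof}
A truncated object is \(\ell\)-nilpotent exactly when iterated commutators of some fixed length vanish and, if \(\ell\) is prime, some fixed power of \(\ell\) kills its homotopy sheaves. This gives the claim about inverse images. The closure properties follow from the long exact homotopy sequence, in which the image of \(\pi_2\) in \(\pi_1\) is central.

By the same sequence, the homotopy sheaves of a map \(q\colon U\to V\) in \(\cN_\ell(\cX)\) have series as in Definition~\ref{def:nil} for the action of \(\pi_1U\). Suppose that \(q\) has connected fibers. Let \(\pi_i(q)\) be its highest nonzero homotopy sheaf and \(M\) the smallest nonzero term of its series. Then \(M\) descends to \(S=\tau_{\leq0}U\). Dividing \(\pi_i(q)\) by \(M\) factors \(q\) through an \(i\)-gerbe \(U\to U'\) banded by \(M\). This gerbe is a base change of \(S\to K_S(M,i+1)\) by~\cite[Section~7.2.2]{HTT}. Now induct on the total length of the series.
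\end{proof}

\begin{remark}\label{monad}
For \(u\colon S\to*\), let \(T=u^*u_!\) be the associated monad on abelian sheaves on \(S\). The sheaf \(TM\) is pulled back from the terminal object, and it is an \(\ell\)-sheaf if \(M\) is. On a Boolean cover the diagonal of \(S\) is complemented, so there the unit \(M\to TM\) has a retraction natural in \(M\). In particular, the unit is always a monomorphism.
\end{remark}

\subsection{The reflection}\label{ss:refl}

We start with a form of the comparison lemma. Subcategories of \(\cX\) carry the topology given by covers in \(\cX\).

\begin{lemma}\label{site}
Let \(\cN\subset\cX\) be a small full subcategory of truncated objects that is closed under finite limits. If every truncated object is covered by objects of \(\cN\), then \(g\colon\cX\to\Shv(\cN)\) exhibits \(\cX\) as the Postnikov completion of \(\Shv(\cN)\).
\end{lemma}

\begin{proof}
Both \(g^*\) and \(g_*\) are left exact. By hypothesis, \(g_*\) preserves covers consisting of truncated objects. For a truncated object \(U\) on either side, let \(\eta_U\) be the unit or counit. It is an equivalence for \(U\in\cN\). It is an effective epimorphism in general, because \(U\) is covered by objects of \(\cN\).

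We show that \(\eta_U\) is an equivalence whenever \(U\) is \(d\)-truncated over some \(V_0\in\cN\), by induction on \(d\geq-2\). For \(V,V'\in\cN\) over \(U\), the object \(V\times_UV'\) is \((d-1)\)-truncated over \(V\times_{V_0}V'\), so \(\eta\) is an equivalence for it. By left exactness, this says that \(\eta_U\) is a monomorphism.
\end{proof}

\begin{corollary}\label{restrict}
Let \(\cX\) be \(\ell\)-nilpotent.
\begin{enumerate}
\item Restriction identifies inverse image functors \(\cX\to\cY\) with left exact functors \(\cN_\ell(\cX)\to\cY\) that preserve covers.
\item Sending a t-exact tensor functor \(F\colon\D(\cX;R)\to\D(\cY;R)\) to \(U\mapsto F(R[U])\) defines a fully faithful functor to \(\Fun(\cN_\ell(\cX),\cCAlg(\D(\cY;R)_{\geq0}))\).
\end{enumerate}
\end{corollary}

\begin{proof}
The category \(\cN_\ell(\cX)\) is a filtered union of subcategories \(\cN\) as in Lemma~\ref{site}. So (1) follows from the universal properties of \(\Shv(\cN)\) and of Postnikov completion.

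For (2), \(F\) is determined by a colimit-preserving symmetric monoidal functor from \(\cX\) to \(\D(\cY;R)_{\geq0}=\lim_m\D(\cY;R)_{[0,m]}\). Its \(m\)-th component factors through \(\cX_{\leq m}\), which is a symmetric monoidal localization of presheaves on \(\cN\). Finally, symmetric monoidal functors out of the cartesian category \(\cN\) are the same as product-preserving functors from \(\cN\) to coalgebras.
\end{proof}

Call \(g\colon\cY\to\cX\) an \emph{\(\ell\)-equivalence} if \(g^*\) is an equivalence on \(0\)-truncated objects and \(M\to g_*g^*M\) is an equivalence in \(\D(\cX;\ZZ)\) for every \(\ell\)-sheaf \(M\).

\begin{proposition}\label{lequiv}
An \(\ell\)-equivalence \(g\) induces equivalences on \(\cN_\ell(-)\), on \(\D(-;R)\) when \(\ell\) is nilpotent in \(R\), and on \(\Shv(-;\Sp)\) when \(\ell=0\). If its source and target are \(\ell\)-nilpotent, then \(g\) is an equivalence.
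\end{proposition}

\begin{proof}
On the stable categories, \(g^*\) is t-exact, an equivalence on hearts, and fully faithful on bounded objects. The t-structures are left and right complete, so \(g^*\) is an equivalence.

Let \(U\to S\) be any map and \(M\) an \(\ell\)-sheaf on \(S\). The map \(H^*(U;M)\to H^*(g^*U;g^*M)\) is bijective if \(M\) is pulled back from the terminal object. Every \(M\) embeds into such a sheaf by Remark~\ref{monad}, so the five lemma and induction on the degree give bijectivity in general. Hence \(\Map(U,V)\to\Map(g^*U,g^*V)\) is an equivalence for \(V=S\) and \(V=K_S(M,n)\). By induction along the towers of Lemma~\ref{towers}, \(g^*\) is fully faithful and essentially surjective on \(\cN_\ell\). It preserves and reflects covers, since these are detected by \(\tau_{\leq0}\). The last claim now follows from Corollary~\ref{restrict}.
\end{proof}

\begin{theorem}\label{reflection}
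There is an \(\ell\)-equivalence \(\cX\to\cX^{(\ell)}\) with \(\cX^{(\ell)}\) an \(\ell\)-nilpotent \(\infty\)-topos. It is initial among geometric morphisms from \(\cX\) to \(\ell\)-nilpotent \(\infty\)-toposes.
\end{theorem}

We write \(\cX^{\nil}=\cX^{(0)}\).

\begin{proof}
For \(U\in\cN_\ell(\cX)\) and \(i\geq1\), the functor \(H^i(U;-)\) on \(\ell\)-sheaves is accessible. So there is a set of classes from which all others are induced. Each class \(U\to K(M,i)\) dies on its fiber, which lies in \(\cN_\ell(\cX)\) and covers \(U\). Start from a set of generators of \(\cX_{\leq0}\), adjoin these fibers, close under finite limits and \(\tau_{\leq0}\), and repeat countably often. We get a small \(\cN\subset\cN_\ell(\cX)\) on which all such classes vanish locally. Let \(\cX^{(\ell)}\) be the Postnikov completion of \(\Shv(\cN)\), and let \(g\colon\cX\to\cX^{(\ell)}\) be the induced morphism.

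A sheaf of sets on \(\cN\) inverts \(U\to\tau_{\leq0}U\), because this map and its diagonal are covers. So it is just a sheaf on \(\cN\cap\cX_{\leq0}\), that is, an object of \(\cX_{\leq0}\). The higher direct images of an \(\ell\)-sheaf \(M\) are the sheafifications of \(H^i(-;M)\) on \(\cN\), and so they vanish. Thus \(g\) is an \(\ell\)-equivalence.

It follows that \(g^*\) reflects effective epimorphisms, and hence is conservative on truncated objects. By Lemma~\ref{towers}, the objects of \(\cN\) are \(\ell\)-nilpotent in \(\cX^{(\ell)}\), and they cover every truncated object. The universal property follows from Corollary~\ref{restrict}(1) and \(\cN_\ell(\cX^{(\ell)})\simeq\cN_\ell(\cX)\).
\end{proof}

\begin{example}\label{examples}
The Postnikov completion of a \(1\)-localic \(\infty\)-topos is \(\ell\)-nilpotent for every \(\ell\). If the components of the mapping spaces of \(\cC\) are simple, then the truncations of corepresentable functors are nilpotent, so \(\Fun(\cC,\cS)\) is nilpotent.

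If \(\cX\) is nilpotent, so is \(\cX_{/B}\) for any \(B\). Indeed, \(n\)-truncated objects over \(B\) are pulled back from \(\tau_{\leq n+1}B\), so we may assume that \(B\) is truncated. By the long exact sequence, a nilpotent object of \(\cX\) that maps to \(B\) is then also nilpotent in \(\cX_{/B}\).
\end{example}

\subsection{A criterion for left exactness}\label{ss:crit}

\begin{definition}
A coaugmented cosimplicial object is \emph{locally split} if it becomes a retract of a split one on some Boolean cover. A functor \(\varphi\colon\cX\to\cY\) is \emph{admissible} if it preserves finite products, preserves pullbacks over every object \(B\) with \(\pi_1B=0\), and carries locally split cosimplicial objects to limit diagrams.
\end{definition}

Limits of admissible functors are admissible. Suppose that \(\varphi\) restricts to an inverse image functor \(\cX_{\leq0}\to\cY_{\leq0}\). Since \(K_S(M,n)\) is functorially the realization of a simplicial object of \(\cX_{\leq0}\), there is a natural map
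\begin{equation}\label{e:c}
K_{\varphi S}(\varphi M,n)\to\varphi K_S(M,n).
\end{equation}

\begin{proposition}\label{criterion}
Suppose in addition that \(\varphi\) is admissible, and that \eqref{e:c} is an equivalence for all \(\ell\)-sheaves \(M\) and all \(n\geq1\) when \(S\) is terminal. Then the same holds for every \(S\), and \(\varphi|\cN_\ell(\cX)\) preserves finite limits and covers.
\end{proposition}

\begin{proof}
By Remark~\ref{monad}, the resolution \(M\to T^{\bullet+1}M\) is locally split. Each \(K_S(T^{i+1}M,n)\) has the form \(S\times K(M_i,n)\), so \eqref{e:c} is an equivalence for it. Taking totalizations proves the first claim.

Call a map in \(\cN_\ell(\cX)\) \emph{good} if \(\varphi\) preserves all its pullback squares in \(\cN_\ell(\cX)\). Good maps are closed under composition and base change. By admissibility, principal maps and maps in \(\cX_{\leq0}\) are good. Hence maps with connected fibers are good, and so is every \(V\to*\). Moreover \(\varphi\) carries principal maps to principal maps, so it commutes with \(\tau_{\leq0}\) on \(\cN_\ell(\cX)\) and preserves covers.

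We claim that \(S\to K_S(M,1)\) is good. Consider its pullback along \(U\to K_S(M,1)\). Since maps in \(\cX_{\leq0}\) are good, we may assume that \(S=\tau_{\leq0}U\), and we may then pass to a cover of \(S\). The image of \(\pi_1U\) in \(M\) descends to a subsheaf \(M'\) on \(S\). The map \(U\to K_S(M/M',1)\) kills \(\pi_1U\), so it factors through \(S\) and becomes null on a cover. We thus get a factorization
\[
U\to K_S(M',1)\to K_S(M,1).
\]
The first map has connected fibers and so is good. It remains to treat the pullback \(K_S(M',1)\times_{K_S(M,1)}S=M/M'\). This square is the realization of a square of bar constructions in \(\cX_{\leq0}\), and \(\varphi\) commutes with all four realizations. So \(\varphi\) preserves it, which proves the claim.

The diagonal of \(S\to K_S(M,n)\) is \(S\to K_S(M,n-1)\). By Lemma~\ref{towers} and the claim, the diagonal of every \(V\in\cN_\ell(\cX)\) is therefore good. Any map \(U\to V\) factors as \(U\to U\times V\to V\), a base change of that diagonal followed by a base change of \(U\to*\). So every map is good.
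\end{proof}

\section{Grouplike elements}\label{s:grp}

Let \(G\) denote the right adjoint of \(R[-]\colon\cY\to\cCAlg(\D(\cY;R)_{\geq0})\). It takes a coalgebra to its object of grouplike elements. In Section~\ref{ss:lax} we extend this construction to lax monoidal coefficients, which lets us complete and rationalize. We compute it on \(0\)-truncated objects in Section~\ref{ss:disc} and on Eilenberg--MacLane objects in Section~\ref{ss:em}.

\subsection{Lax monoidal coefficients}\label{ss:lax}

Let \(\cA\) be the \(\infty\)-category of exact functors \(\Db(\cX)\to\Sp\), with Day convolution. Its commutative algebras are the exact lax symmetric monoidal functors. A connective \(C\in\D(\cX;\ZZ)\) defines
\[
h^C=\RHom(C,-)=\operatorname*{colim}_mh^{\tau_{\leq m}C}\in\cA,
\]
and \(C\mapsto h^C\) is a contravariant symmetric monoidal functor. We extend each \(\Lambda\in\cA\) to connective objects by
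\[
\Lambda(C)=\RHom(h^C,\Lambda)=\lim_m\Lambda(\tau_{\leq m}C).
\]
For \(U\in\cX\), we get a commutative algebra \(C^*(U)=h^{\ZZ[U]}\) in \(\cA\).

An exact functor on \(\Db(\cX)\) is \emph{bounded} if it takes the heart to \(c\)-truncated objects for some \(c\).

\begin{definition}
For a bounded exact lax symmetric monoidal functor \(\Lambda\colon\Db(\cX)\to\D(\cY;\ZZ)\), define \(G_\Lambda\colon\cX\to\cY\) by
\[
\Map(V,G_\Lambda(U))=\Map_{\CAlg(\cA)}\bigl(C^*(U),\Gamma(V;\Lambda(-))\bigr).
\]
\end{definition}

This construction preserves limits in \(\Lambda\) and finite products in \(U\). For connective \(M\in\Db(\cX)\), the counit \(\ZZ[\Omega^\infty M]\to M\) gives a map
\[
\lambda\colon G_\Lambda(\Omega^\infty M)\to\Omega^\infty\Lambda(M),
\]
natural in \(M\) and \(\Lambda\). If \(\Lambda=F(-\otimes R)\) for a t-exact tensor functor \(F\) over \(R\), then the Yoneda lemma and left completeness give
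\begin{equation}\label{e:yoneda}
G_\Lambda(U)\simeq G(F(R[U])).
\end{equation}

\begin{proposition}\label{admissible}
The functor \(G_\Lambda\) is admissible.
\end{proposition}

\begin{proof}
Call a coaugmented cosimplicial connective object \(C^{-1}\to C^\bullet\) \emph{convergent} if every bounded \(\Lambda'\in\cA\) takes it to a limit diagram.

If \(\ZZ[U^\bullet]\) is convergent, then \(G_\Lambda(U^{-1})\simeq\Tot G_\Lambda(U^\bullet)\). Indeed, the map \(|C^*(U^\bullet)|\to C^*(U^{-1})\) is inverted by \(\RHom(-,\Lambda')\) for all bounded \(\Lambda'\). The objects \(h^M\) generate \(\cA\), and the internal hom from \(h^M\) to \(\Lambda'\) is \(\Lambda'(M\otimes-)\), which is again bounded. So the tensor powers of our map are inverted too. This suffices, since a space of algebra maps \(A\to\Lambda'\) is naturally a limit of spaces \(\Map(A^{\otimes i},\Lambda')\).

Next, a locally split \(C^\bullet\) is convergent. Each \(\pi_iC^{-1}\to\pi_iC^\bullet\) is a resolution, so by truncating we reduce to a resolution in the heart. Then the fiber of \(C^{-1}\to\Tot_sC^\bullet\) is \((-s)\)-truncated. Its image under \(\Lambda'\) is \((c-s)\)-truncated, and these images have limit zero.

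Finally, consider \(U\to B\leftarrow V\) with \(\pi_1B=0\). Since \(G_\Lambda\) preserves products, it suffices to show that the cobar construction
\[
\ZZ[U\times_BV]\to\ZZ[U\times B^\bullet\times V]
\]
is convergent. Regard \(U\to U\times B^\bullet\times B\) as a diagram over \(B\) by the last projection. For connective \(L\in\D(\cX_{/B};\ZZ)\), let \(C^\bullet(L)\) be obtained by pulling \(L\) back to this diagram and applying the left adjoints of pullback from \(\cX\). The cobar construction is \(C^\bullet(\ZZ[V])\), with \(\ZZ[V]\) formed over \(B\).

Each \(C^i\) is exact and right t-exact, so \(\Lambda'(C^i(L))=\lim_m\Lambda'(C^i(\tau_{\leq m}L))\). We may therefore assume that \(L\) is discrete. As \(\pi_1B=0\), it descends to \(\tau_{\leq0}B\). By Remark~\ref{monad}, on a Boolean cover it is a retract of the pullback of a sheaf \(L_0\) on the terminal object. For that pullback we get \(\ZZ[U\times B^\bullet\times B]\otimes L_0\), which is split. Hence \(C^\bullet(L)\) is locally split.
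\end{proof}

\subsection{Discrete coalgebras}\label{ss:disc}

The ordinary topos of a Boolean cover satisfies the axiom of choice, so classical algebra is valid in it. Consequently, an implication between properties that are preserved by inverse images and reflected by conservative ones may be checked for sets; this is Barr's theorem~\cite{Barr}. We use it freely in the next proof.

\begin{proposition}\label{discrete}
Let \(F\colon\D(\cX;R)\to\D(\cY;R)\) be a t-exact tensor functor. Assume that \(R\) is an algebraically closed field or the Witt ring \(\W_j(\Fb)\), or that \(R=\ZZ\) and \(F\) is an equivalence. Then
\[
f_0^*S=G(F(R[S]))
\]
defines an inverse image functor \(\cX_{\leq0}\to\cY_{\leq0}\), and the counit \(R[f_0^*S]\to F(R[S])\) is an isomorphism. On hearts, \(F\) agrees with \(f_0^*\). If \(F\) is an equivalence, so is \(f_0^*\).
\end{proposition}

\begin{proof}
Put \(A=F(R[S])\). It is flat, because \(A\otimes_Rk=F(k[S])\) is discrete for each residue field \(k\). So \(G(A)\) is the usual sheaf of grouplike elements, whose formation commutes with inverse images. We first show that \(R[G(A)]\simeq A\).

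Let \(R=k\) be a field, and let \(Q\) be the cokernel of \(\Delta\colon A\to A\otimes A\). The coproduct of \(A\otimes A\) induces a map \(A\otimes A\to Q\otimes Q\). Its kernel is \(\Delta(A)\), since this holds for \(k[S]\) and is preserved by \(F\). Now argue in sets. Suppose that \(g\) is grouplike and \(\Delta x=x\otimes g+g\otimes x\). Then \(x\otimes g\) lies in that kernel, say \(x\otimes g=\Delta a\). Applying \(\epsilon\otimes1\) gives \(a=\epsilon(x)g=0\), so \(x=0\). A cocommutative coalgebra over an algebraically closed field with no such nonzero \(x\) has its grouplike elements as a basis~\cite{Sweedler}.

Let \(R=\W_j(\Fb)\). In sets, \(A\) is free, and its reduction to \(\Fb\) is a sum of coalgebras of rank one. The corresponding idempotents lift uniquely to the dual algebra of \(A\). By Nakayama's lemma they split \(A\) into coalgebras of rank one, each isomorphic to \(R\).

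Let \(R=\ZZ\). Take a finite Galois extension \(K/\QQ\) with ring of integers \(O\). We make two observations.

(i) \emph{A grouplike section \(g\) of \(A\otimes K\) lies in \(A\otimes O\).} In sets, let \(I=\{a\in K\mid ag\in A\otimes O\}\). The counit shows that \(I\) is a nonzero ideal of \(O\). As \(Ig\) is a pure submodule of \(A\otimes O\), the coproduct shows that \(I\subset I^2\). So \(I=O\).

(ii) \emph{Grouplike sections of \(A\otimes O\) that are congruent modulo a nonzero prime \(\mathfrak p\) are equal.} Applying \(F^{-1}\), we must show that two congruent maps of discrete \(O\)-coalgebras \(C\to O[S]\) are equal. In sets, they are given by two locally finite families of orthogonal idempotents \((e_s)\) and \((e'_s)\) in the dual of \(C\), each with sum \(1\). For \(s\neq s'\), the idempotent \(e_se'_{s'}\) takes values in \(\mathfrak p\), hence in every power of \(\mathfrak p\), and so it vanishes. Thus \(e_s=e_se'_s=e'_s\).

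By (i) and (ii), all inertia groups fix the grouplike sections of \(A\otimes K\). They generate the Galois group by Minkowski's theorem, so \(G(A\otimes\overline{\QQ})=G(A)\). By the field case, \(\ZZ[G(A)]\to A\) is a rational isomorphism. It is injective modulo each prime, by (ii) and the linear independence of grouplike elements. Its cokernel is therefore both torsion and torsion-free, and hence zero.

In all cases \(R[-]\) is conservative on \(0\)-truncated objects. It preserves colimits, monomorphisms and intersections of subobjects, and turns products into tensor products. So \(f_0^*\) preserves colimits and finite limits. An \(R\)-linear colimit-preserving functor on the heart is determined by its composite with \(R[-]\), so \(F\) agrees with \(f_0^*\) there. The last claim follows from \(G(R[S])=S\).
\end{proof}

\subsection{Eilenberg--MacLane objects}\label{ss:em}

A \emph{lattice} is a finitely generated free abelian group. A functor from lattices to abelian groups has \emph{degree \(\leq d\)} if its cross-effects of order greater than \(d\) vanish. Such functors are closed under subfunctors, quotients and extensions, and one of them vanishes as soon as it vanishes on \(\ZZ^d\). If \(\Phi\) is additive and \(n\geq1\), then \(L\mapsto H_d(K(\Phi L,n);R)\) has degree \(\leq d\), because its cross-effects are reduced homology groups of smash products of connected spaces.

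\begin{proposition}\label{mandell}
Let \(R=\W_j(\Fb)\), let \(M\) be a \(p\)-sheaf in \(\cY\), and let \(n\geq1\). The unit \(K(M,n)\to G(R[K(M,n)])\) is an equivalence.
\end{proposition}

\begin{proof}
Write \(K=K(M,n)\). First let \(\cY=\cS\) and let \(M\) be finite. The truncations of \(\ZZ[K]\) are perfect, so by \eqref{e:yoneda}, \(G(R[K])\) is the space of maps of \(\mathrm{E}_\infty\)-\(\ZZ\)-algebras from the cochain algebra \(\ZZ^K\) to \(R\). For \(j=1\), the claim is Mandell's theorem~\cite{Mandell01}. He also shows that \(\FF_p^{K(\FF_p,n)}\) is obtained from the free algebra on one class \(x\) by killing \(x-P^0x\)~\cite[Section~6]{Mandell01}. Hence the cotangent complex of \(\FF_p^K\) vanishes, and our maps lift uniquely along \(\W_{j+1}(\Fb)\to\W_j(\Fb)\).

For the general case we approximate \(G\) by finite limits. A coalgebra \(C\) gives a lax symmetric monoidal functor \(\Fin^{\op}\to\cY\), namely \(I\mapsto\Omega^\infty(C^{\otimes I})\). The object \(G(C)\) is the limit of the associated diagram
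\[
(I_1,\dots,I_r)\mapsto\prod_s\Omega^\infty(C^{\otimes I_s})
\]
on the total category of the operad \(\Fin^{\op}\). This category is countable. Exhaust its nerve by finite simplicial subsets \(J_1\subset J_2\subset\cdots\) containing the vertex with value \(\Omega^\infty C\). Let \(G_m(C)\) be the limit over \(J_m\) of the \(m\)-truncation of the diagram. Then \(G=\lim_mG_m\), and \(G_m\) commutes with inverse images and filtered colimits.

Choose an additive map \(R\to\FF_p\) sending \(1\) to \(1\). For \(m\geq n\), the composite \(R[K]\to\FF_p[K]\to M[n]\) gives a retraction \(G_m(R[K])\to K\) of the unit. Let \(Z_m(M)\) be its fiber, a pointed object. We claim that for \(i\geq2\) and each \(m\), there is an \(m'\) such that
\begin{equation}\label{e:zero}
\pi_iZ_{m'}(M)\to\pi_iZ_m(M)
\end{equation}
is zero for all \(\cY\) and \(M\).

For \(\cY=\cS\) and a fixed finite \(M\), the limit of the tower \(Z_m(M)\) is contractible. So \(\lim\) and \(\lim^1\) of the countable groups \(\pi_iZ_m(M)\) vanish. A tower of countable abelian groups with vanishing \(\lim^1\) is Mittag-Leffler~\cite{Gray}, so this tower is pro-zero. By Mayer--Vietoris sequences, \(\pi_iZ_m(M)\) is built from the groups \(H_e(K(M^I,n);R)\) with \(e\leq m\) by finitely many extensions and subquotients. Hence \(L\mapsto\pi_iZ_m(L/p)\) has degree \(\leq m\), and so does the image of \eqref{e:zero}. Thus an \(m'\) that works for \(M=\FF_p^m\) works for all finite \(M\). It then works for all vector spaces by filtered colimits, and for all \(p\)-sheaves by sheafification. This proves the claim.

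Consequently, for each \(d\), sufficiently long transition maps of the tower \(\Omega^2Z_m(M)\) lift to the \(d\)-connected covers of their targets. So each truncation of this tower is pro-trivial, and its limit is trivial by Postnikov completeness. Therefore the unit is an equivalence after looping twice. By Proposition~\ref{admissible}, the unit for \(K(M,n)\) is the double loop of the unit for \(K(M,n+2)\).
\end{proof}

\begin{proposition}\label{fracture}
Let \(M\) be a torsion-free abelian sheaf in \(\cX\), and let \(n\geq1\).
\begin{enumerate}
\item If \(\Lambda\) has rational values, then \(\lambda\colon G_\Lambda(K(M,n))\to\Omega^\infty\Lambda(M[n])\) is an equivalence.
\item If \(\Lambda\) has \(p\)-complete values, then \(G_\Lambda(K(M,n))\simeq\lim_rG_\Lambda(K(M/p^r,n))\).
\item If \(\Lambda\) has \(p\)-complete values, then \(G_\Lambda\) is right Kan extended from \(\cN_p(\cX)\).
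\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let \(P_i(M)\subset M^{\otimes i}\) be the symmetric tensors if \(n\) is even, and the antisymmetric ones if \(n\) is odd. The iterated coproduct, the counit \(\ZZ[K(M,n)]\to M[n]\) and the norm give maps
\[
\ZZ[K(M,n)]\to(M[n])^{\otimes i}\to P_i(M)[ni].
\]
For a lattice, these identify the rational homology of \(K(M,n)\) with \(\bigoplus_iP_i(M)[ni]\otimes\QQ\). In homological degree \(d\), the integral kernel and cokernel are functors of degree \(\leq d\) with finite values. So they are killed by an integer independent of the lattice. By filtered colimits and sheafification, the same integer works for \(M\).

Hence the cone of \(\tau_{\leq m}\ZZ[K(M,n)]\to\bigoplus_{ni\leq m}P_i(M)[ni]\) is killed by an integer. Applying \(h\) and passing to the colimit, we see that \(C^*(K(M,n))\otimes\QQ\) is the free commutative algebra on \(h^{M[n]}\otimes\QQ\). This proves (1).

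(2) For a lattice, the map from \(H_d(K(M,n);\FF_p)\) to the tower \(H_d(K(M/p^r,n);\FF_p)\) is classically a pro-isomorphism. All these functors have degree \(\leq d\), so it is one uniformly in the lattice, and hence also for the sheaf \(M\). Thus \(\operatorname{colim}_rC^*(K(M/p^r,n))\to C^*(K(M,n))\) is an equivalence modulo \(p\). Such a map of algebras induces an equivalence on maps to a \(p\)-complete algebra.

(3) Fix \(U\in\cX\). The category of maps \(U\to U'\) with \(U'\in\cN_p(\cX)\) is cofiltered. For a \(p\)-sheaf \(N\), the map \(\operatorname{colim}H^i(U';N)\to H^i(U;N)\) is surjective because \(K(N,i)\in\cN_p(\cX)\). It is injective because the fiber of any \(U'\to K(N,i)\) lies in \(\cN_p(\cX)\). So \(\operatorname{colim}C^*(U')\to C^*(U)\) is an equivalence modulo \(p\).
\end{proof}

\section{Reconstruction}\label{s:rec}

Sections~\ref{ss:padic} and~\ref{ss:t} prove Theorem~\ref{padic}. In Section~\ref{ss:twist} we use it to correct an integral tensor equivalence. Section~\ref{ss:main} shows that the corrected equivalence is geometric.

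\subsection{Tannaka duality at a prime}\label{ss:padic}

\begin{theorem}\label{witt}
Let \(R=\W_j(\Fb)\). The \(\infty\)-category of inverse image functors \(f^*\colon\cX^{(p)}\to\cY\) is equivalent to that of t-exact tensor functors \(F\colon\D(\cX;R)\to\D(\cY;R)\). Under this equivalence, \(f^*U=G(F(R[U]))\) for \(U\in\cN_p(\cX)\).
\end{theorem}

\begin{proof}
By Proposition~\ref{lequiv}, we may assume that \(\cX=\cX^{(p)}\). Given \(F\), put \(\varphi(U)=G(F(R[U]))\). This functor is admissible by \eqref{e:yoneda} and Proposition~\ref{admissible}. It restricts to \(f_0^*\) by Proposition~\ref{discrete}. As \(F\) preserves realizations, \(F(R[K(M,n)])\simeq R[K(f_0^*M,n)]\) as coalgebras. So for a \(p\)-sheaf \(M\) on the terminal object, \eqref{e:c} is the equivalence of Proposition~\ref{mandell}. By Proposition~\ref{criterion} and Corollary~\ref{restrict}(1), \(\varphi|\cN_p(\cX)\) extends to an inverse image functor \(f_F^*\), functorially in \(F\).

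By Corollary~\ref{restrict}(2), the counits \(R[f_F^*U]\to F(R[U])\) extend to a transformation \(f_F^*\to F\) of t-exact tensor functors. It is an isomorphism on each \(R[S]\), hence on the heart, and hence everywhere.

Conversely, suppose that \(F\) is induced by an inverse image functor \(f^*\). The unit \(f^*U\to f_F^*U\) is an equivalence for \(U=S\), and for \(U=K_S(M,n)\) by Proposition~\ref{criterion}. By Lemma~\ref{towers}, it is an equivalence on all of \(\cN_p(\cX)\).
\end{proof}

\subsection{The t-structure is intrinsic}\label{ss:t}

\begin{proposition}\label{texact}
Let \(\cX\) and \(\cY\) be hypercomplete, and let \(R\) be a field or \(\ZZ\). Every tensor equivalence \(\D(\cX;R)\simeq\D(\cY;R)\) is t-exact.
\end{proposition}

\begin{proof}
It suffices to characterize the coconnective objects. Let \(R\) be a field, and consider the condition that
\begin{equation}\label{e:sum}
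\bigoplus_{n\geq1}M^{\otimes n}\to\prod_{n\geq1}M^{\otimes n}
\end{equation}
is an equivalence. If \(M\) is \((-1)\)-truncated, then \(M^{\otimes n}\) is \((-n)\)-truncated, so the condition holds.

Conversely, the condition forces \(\pi_0M=0\). Indeed, a local section of \(\pi_0M\) is locally represented by a section \(x\) of \(M\). The section \((x^{\otimes n})_n\) of the product comes from the sum, so locally the class of some \(x^{\otimes n}\) vanishes. By the K\"unneth formula, the class of \(x\) vanishes. Hence \(M\) is coconnective if and only if \eqref{e:sum} is an equivalence for every \(M[-i]\) with \(i\geq1\).

Over \(\ZZ\), an object \(M\) is coconnective if and only if \(M\otimes\QQ\) and all \((M/p)[-1]\) are. Indeed, these conditions make \(\pi_iM\) both torsion and torsion-free for \(i>0\). So this case follows by base change to the prime fields.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{padic}]
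The first assertion is Theorem~\ref{witt} for \(j=1\). The second follows by applying it to \(\cX^{(p)}\) and \(\cY^{(p)}\), together with Propositions~\ref{lequiv} and~\ref{texact}.
\end{proof}

\subsection{Removing the Frobenius twist}\label{ss:twist}

Fix a tensor equivalence \(F\colon\D(\cX;\ZZ)\to\D(\cY;\ZZ)\). It is t-exact, and Proposition~\ref{discrete} gives an equivalence \(f_0^*\colon\cX_{\leq0}\to\cY_{\leq0}\). The functors on \(\Db(\cX)\) constructed below are bounded, exact, \(\ZZ\)-linear and lax symmetric monoidal, and the transformations between them respect this structure. We repeatedly use that torsion-free abelian sheaves generate \(\Db(\cX)\) under finite limits and colimits.

Write \(\W_{p,j}=\W_j(\Fb)\), and put
\[
\Lambda_{p,j}=F(-)\otimes\W_{p,j},\qquad\Lambda_p=\lim_j\Lambda_{p,j}.
\]
Theorem~\ref{witt}, applied to the base change of \(F\) to \(\W_{p,j}\), gives an inverse image functor \(f_p^*\colon\cX^{(p)}\to\cY\). By the uniqueness in that theorem, it is independent of \(j\). So it agrees with \(G_{\Lambda_p}\) on \(\cN_p(\cX)\). Using \(\D(\cX^{(p)};\ZZ/p^j)\simeq\D(\cX;\ZZ/p^j)\), define
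\[
E_{p,j}(M)=f_p^*(M/p^j),\qquad E_p=\lim_jE_{p,j},\qquad E=\prod_pE_p.
\]

The Frobenius \(\sigma\) generates an action of the group \(\ZZ\) on the tower \(\W_{p,j}\). This induces actions on \(\Lambda_p\), on \(f_p^*\), and on \(E\). The counit in Theorem~\ref{witt} gives equivalences
\begin{equation}\label{e:counit}
E_{p,j}(M)\otimes_{\ZZ/p^j}\W_{p,j}\simeq F(M)\otimes\W_{p,j}.
\end{equation}
The counit is natural in the coefficient ring, and it extends uniquely from \(\cN_p(\cX)\) by Corollary~\ref{restrict}(2). Hence these equivalences are compatible as \(j\) varies. For the same reason they are equivariant, where \(\ZZ\) acts diagonally on the left and only through \(\W_{p,j}\) on the right.

On \(\cX_{\leq0}\), the functor \(f_p^*\) is \(f_0^*\), with trivial action, because the relevant grouplike elements are defined over \(\ZZ\). So we have:
\begin{equation}\label{e:flat}
\text{On torsion-free sheaves, \(E_{p,j}=F/p^j\) with trivial action, and \eqref{e:counit} is the identity.}
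\end{equation}

Let \(\widehat{\W}=\prod_p\W(\Fb)\). The map \(\sigma-1\) is surjective on \(\widehat{\W}\), with kernel \(\widehat{\ZZ}\). Choose an element of \(\widehat{\W}\) that \(\sigma-1\) sends to \(1\). It defines an equivariant map \(\QQ[t]\to\widehat{\W}\otimes\QQ\), where \(\sigma t=t+1\). Form the pullback of \(\mathrm{E}_\infty\)-\(\ZZ\)-algebras with \(\ZZ\)-action
\[
\BB=\QQ[t]\times_{\widehat{\W}\otimes\QQ}\widehat{\W}.
\]
Since \(\sigma-1\) is also surjective on \(\QQ[t]\), we have \(\BB^{h\ZZ}=\QQ\times_{\widehat{\ZZ}\otimes\QQ}\widehat{\ZZ}=\ZZ\). Setting \(t=0\) gives a nonequivariant ring map \(\BB\to\QQ\).

We now have two transformations
\[
F(M)^\wedge\xleftarrow{\ \alpha\ }\bigl(E(M)\otimes\BB\bigr)^{h\ZZ}\xrightarrow{\ \beta\ }E(M)\otimes\QQ.
\]
Here \(\alpha\) comes from \(\BB\to\W_{p,j}\), from \eqref{e:counit}, and from \((\W_{p,j})^{h\ZZ}=\ZZ/p^j\). The map \(\beta\) forgets to \(E(M)\otimes\BB\) and sets \(t=0\).

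Let \(M\) be a torsion-free sheaf. By \eqref{e:flat}, and because \((-)^{h\ZZ}\) is a finite limit, the middle term is \(F(M)^\wedge\otimes\BB^{h\ZZ}=F(M)^\wedge\). The map \(\alpha\) is then the identity and \(\beta\) is rationalization. It follows that \(\alpha\) and \(\beta\otimes\QQ\) are equivalences for every \(M\in\Db(\cX)\). So \(\beta\alpha^{-1}\) induces an equivalence \(F^\wedge\otimes\QQ\simeq E\otimes\QQ\), and we use it to define
\begin{equation}\label{e:twist}
F'=(F\otimes\QQ)\times_{E\otimes\QQ}E.
\end{equation}

\begin{proposition}\label{twisted}
The functor \(F'\) extends to a t-exact tensor equivalence \(\D(\cX;\ZZ)\to\D(\cY;\ZZ)\) that agrees with \(F\) on the heart.
\end{proposition}

\begin{proof}
On torsion-free sheaves, \eqref{e:twist} is the arithmetic square of \(F\). So \(F'\simeq F\) there as lax symmetric monoidal functors. Hence \(F'\) is t-exact and symmetric monoidal, it agrees with \(F\) on the heart, and \(F'/p^j\simeq E_{p,j}\). It preserves sums in the heart, and so it preserves colimits on each \(\D(\cX;\ZZ)_{[0,m]}\). By left and right completeness, it extends to a t-exact tensor functor. To see that this is an equivalence, it remains to show that
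\begin{equation}\label{e:ff}
\RHom(M,N)\to\RHom(F'M,F'N)
\end{equation}
is an equivalence for bounded \(M\) and \(N\).

By \eqref{e:counit}, \(F'\) and \(F\) have the same base change to \(\Fb\). So \eqref{e:ff} is an equivalence with \(N\otimes\Fb\) in place of \(N\), and hence with its retract \(N/p\) in place of \(N\). Equivalently, it is one with \(M/p\) in place of \(M\). Passing to colimits, it is one for \(M\otimes\QQ/\ZZ\). We may therefore assume that \(M\) is rational, in which case \(E(M)=0\) and \(F'M=FM\).

Let \(\Phi(N)\) be the fiber of \(F(N)\otimes\QQ\to E(N)\otimes\QQ\simeq F(N)^\wedge\otimes\QQ\). There are natural fiber sequences
\[
\Phi(N)\to F'(N)\to E(N),\qquad\Phi(N)\to F(N)\to F(N)^\wedge.
\]
Their last terms are complete, so \(\RHom(FM,-)\) kills them. This gives an equivalence
\[
\RHom(M,N)\simeq\RHom(FM,FN)\simeq\RHom(F'M,F'N),
\]
natural in \(N\), which preserves the identity when \(N=M\). By the Yoneda lemma, it is \eqref{e:ff}.
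\end{proof}

\subsection{The corrected equivalence is geometric}\label{ss:main}

We keep the notation of Section~\ref{ss:twist}. For \(U\in\cN_p(\cX)\), formula \eqref{e:yoneda} gives \(G_{E_{p,j}}(U)=G((\ZZ/p^j)[f_p^*U])\). The units therefore define a map
\[
s_p\colon G_{\Lambda_p}(U)=f_p^*U\to G_{E_p}(U).
\]
By Proposition~\ref{fracture}(3), this extends uniquely to a transformation of functors on all of \(\cX\). Define
\begin{equation}\label{e:phi}
\varphi=G_{F'}\times_{G_E}\prod_pG_{\Lambda_p}\simeq G_{F\otimes\QQ}\times_{G_{E\otimes\QQ}}\prod_pG_{\Lambda_p}.
\end{equation}
The second expression follows from \eqref{e:twist}.

\begin{proposition}\label{geometric}
The functor \(\varphi\) restricts to \(f_0^*\) on \(\cX_{\leq0}\), and \(\varphi|\cN_0(\cX)\) preserves finite limits and covers.
\end{proposition}

\begin{proof}
We check the hypotheses of Proposition~\ref{criterion}. The functor \(\varphi\) is admissible, being a limit of admissible functors. On a \(0\)-truncated \(S\), each \(s_p\) is the identity of \(f_0^*S\), so \(\varphi(S)=G_{F'}(S)=f_0^*S\).

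Let \(M\) be an abelian sheaf and \(n\geq1\). Consider the composite
\begin{equation}\label{e:linear}
\varphi(K(M,n))\to G_{F'}(K(M,n))\xrightarrow{\lambda}\Omega^\infty F'(M[n]).
\end{equation}
Since \(F'(\ZZ[K(M,n)])\simeq\ZZ[K(f_0^*M,n)]\), precomposing \eqref{e:linear} with \eqref{e:c} gives the identity of \(K(f_0^*M,n)\). So it suffices to show that \eqref{e:linear} is an equivalence.

A resolution \(0\to M_1\to M_0\to M\to0\) by torsion-free sheaves exhibits \(K(M,n)\) as the fiber of \(K(M_1,n+1)\to K(M_0,n+1)\). Both ends of \eqref{e:linear} preserve this fiber, so we may assume that \(M\) is torsion-free.

By \eqref{e:twist} and \eqref{e:phi}, the map \eqref{e:linear} is a map of pullbacks. On the two rational corners it is an equivalence by Proposition~\ref{fracture}(1). On the remaining corner it is the product of the maps
\[
\lambda s_p\colon G_{\Lambda_p}(K(M,n))\to\Omega^\infty E_p(M[n]).
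\]
By Proposition~\ref{fracture}(2) and the \(p\)-completeness of \(E_p\), each of these is the limit over \(r\) of the corresponding maps for \(M/p^r\). Now \(K(M/p^r,n)\) lies in \(\cN_p(\cX)\). By the definition of \(s_p\), the map for \(M/p^r\) is thus obtained by applying \(\Omega^\infty\) to the \(p\)-completion map of \(f_0^*(M/p^r)[n]\). This is an equivalence, because that object is killed by \(p^r\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (1) implies (2) by Proposition~\ref{lequiv} and Theorem~\ref{reflection}. Condition (2) implies (3) by tensoring with \(\D(\ZZ)\).

Assume (3), and let \(F\) be the given equivalence. By Proposition~\ref{lequiv}, we may assume that \(\cX\) and \(\cY\) are nilpotent. By Proposition~\ref{geometric} and Corollary~\ref{restrict}(1), the functor \(\varphi|\cN_0(\cX)\) comes from a geometric morphism \(f\colon\cY\to\cX\).

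The projection \(\varphi\to G_{F'}\) gives natural coalgebra maps \(\ZZ[f^*U]\to F'(\ZZ[U])\) for \(U\in\cN_0(\cX)\). By Corollary~\ref{restrict}(2), they extend to a transformation \(f^*\to F'\) of t-exact tensor functors. It is an isomorphism on each \(\ZZ[S]\), hence on the heart, and hence everywhere.

So \(f^*\) is an equivalence on \(\D(-;\ZZ)\) by Proposition~\ref{twisted}, and on \(0\)-truncated objects it is the equivalence \(f_0^*\). Thus \(f\) is a \(0\)-equivalence between nilpotent \(\infty\)-toposes. By Proposition~\ref{lequiv}, it is an equivalence.
\end{proof}

\begin{remark}
Proposition~\ref{texact} only needs hypercompleteness, and a t-exact equivalence passes to left completions. So for any hypercomplete \(\cX\), the tensor category \(\D(\cX;\ZZ)\) determines the nilpotent reflection of the Postnikov completion of \(\cX\).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aoki23}
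K.~Aoki, \emph{The sheaves--spectrum adjunction}, arXiv:2302.04069.

\bibitem{Aoki24}
K.~Aoki, \emph{The smashing spectrum of sheaves}, arXiv preprint, June 2024.

\bibitem{BB}
T.~Bachmann and R.~Burklund, \emph{\(\mathbb{E}_\infty\)-coalgebras and \(p\)-adic homotopy theory}, arXiv:2402.15850.

\bibitem{Barr}
M.~Barr, \emph{Toposes without points}, J. Pure Appl. Algebra \textbf{5} (1974), 265--280.

\bibitem{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Dwyer}
W.~G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology \textbf{13} (1974), 255--265.

\bibitem{Goerss}
P.~G. Goerss, \emph{Simplicial chains over a field and \(p\)-local homotopy theory}, Math. Z. \textbf{220} (1995), 523--544.

\bibitem{Gray}
B.~I. Gray, \emph{Spaces of the same \(n\)-type, for all \(n\)}, Topology \textbf{5} (1966), 241--243.

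\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{SAG}
J.~Lurie, \emph{Spectral algebraic geometry}, book draft, 2018.

\bibitem{Mandell01}
M.~A. Mandell, \emph{\(E_\infty\) algebras and \(p\)-adic homotopy theory}, Topology \textbf{40} (2001), 43--94.

\bibitem{Mandell06}
M.~A. Mandell, \emph{Cochains and homotopy type}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 213--246.

\bibitem{RWZ}
M.~Rivera, F.~Wierstra and M.~Zeinalian, \emph{The simplicial coalgebra of chains determines homotopy types rationally and one prime at a time}, arXiv:2006.05362.

\bibitem{Sweedler}
M.~E. Sweedler, \emph{Hopf algebras}, W.~A. Benjamin, 1969.

\bibitem{Yuan}
A.~Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. \textbf{36} (2023), 107--175.

\end{thebibliography}

\end{document}
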